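\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bd}{\partial}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Cubical models of higher categories without markings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that cubical sets with only faces and degeneracies, and with no markings, model $(\infty,n)$-categories via triangulation if and only if $n\leq 2$. For $n=2$ the model structure is monoidal for the geometric product, which presents the lax Gray tensor product. For $n\geq 3$ the failure persists when all cubes of dimension at most $n-2$ may be marked, and the minimal cube category is not dense in $(\infty,n)$-categories. With both connections, on the other hand, no markings are needed for any finite $n$. Thus from dimension three onward one can discard the connections or the markings of a comical set, but not both.
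\end{abstract}

\maketitle

\section*{Introduction}

In \cite{DKLS}, cubical sets with connections were shown to model $(\infty,1)$-categories. The cubical model of $(\infty,n)$-categories developed in \cite{CKM,DKM}, that of \emph{comical sets}, uses a second kind of structure: a class of marked cubes, which stand for the equivalences. It is Quillen equivalent to the complicial model of \cite{Verity,OR}. Doherty \cite{Doherty} then proved that connections can be left out of both theories. He also proved that every comical set can be given connections, although not always in such a way that a given map respects them.

How much of this structure does a cubical model need? For $n=1$, neither connections nor markings are required. For strict cubical $\omega$-categories, the connections determine the thin cubes \cite{Higgins}. Since connections are in turn redundant for comical sets, one might expect that Kan's original \emph{minimal cubical sets}, which have faces and degeneracies and nothing else, suffice for every finite $n$. We show that this is true for $n=2$ and false for every larger $n$.

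Let us say that a category of cubical sets \emph{models $(\infty,n)$-categories} if it has a model structure, with the monomorphisms as cofibrations, for which marked triangulation is a left Quillen equivalence to the saturated $n$-trivial complicial model structure. Our main result is the following.

\begin{theorem*}[cf.\ Theorems \ref{thm:model} and \ref{thm:nogo}]
Let $0\leq n\leq\infty$.
\begin{enumerate}
\item Unmarked minimal cubical sets model $(\infty,n)$-categories if and only if $n\leq 2$.
\item For $3\leq n<\infty$, minimal cubical sets with markings in dimensions at most $n-2$ do not model $(\infty,n)$-categories.
\item Unmarked cubical sets with both connections model $(\infty,n)$-categories if and only if $n<\infty$.
\end{enumerate}
Where the model structures in (1) and (3) exist, they are monoidal for the geometric product. Their fibrant objects are exactly the underlying cubical sets of the saturated $n$-trivial comical sets.
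\end{theorem*}

The principal content lies in parts (1) and (2). Part (3) shows that it is the absence of connections that causes the failure at $n=3$. The failure also has a model-independent form: for $n\geq3$, the nerve from $(\infty,n)$-categories to minimal cubical spaces is not fully faithful (Corollary \ref{cor:dense}).

Everything turns on whether a map between the underlying cubical sets of two comical sets must preserve markings. We reduce this question to the connection squares $x\wedge y$ and $x\vee y$. For $n=2$ their images are forced to be invertible by two $3$-cubes,
\[
(x\wedge z)\vee y\qquad\text{and}\qquad (x\vee z)\wedge y,
\]
which belong to none of the cube categories under consideration. Each of them is degenerate on half of its boundary, so it says that a certain composite of connection squares is an identity. For $n=3$ one would need relations of this kind among $4$-cubes, and we show that there are none. To turn this into a counterexample, we put a marking on the subobject classifier of cubical sets and prove that the result is a saturated comical set.

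Campion \cite{Campion} proved that the \emph{full} subcategory on the lax cubes is dense in $(\infty,\infty)$-categories. Gepner and Heine \cite{GH} described the image of the corresponding nerve, and Keidar and Neuhauser \cite{KN} gave a model by space-valued Segal presheaves on lax grids, with the Gray product given by Day convolution. Those models use all functors between their shapes. Here we use presheaves of sets and only the elementary cubical operators.

We borrow several ideas. Producing connections in a minimal comical set by lifting comes from \cite{Doherty}. Folding a cube by composing it with connections goes back to Brown and Higgins; see \cite{AABS,Higgins}. The description of cubes by positive chain maps is Steiner's \cite{Steiner04,Steiner06}. Induced model structures on cubical sets also appear in \cite{HR}.

Two cases are not settled here: a single kind of connection when $3\leq n<\infty$, and minimal cubical sets with markings in dimensions at most $n-1$ when $3\leq n<\infty$.

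\subsection*{Organization of the paper}

Section \ref{sec:background} fixes notation and records the results we use. In Section \ref{sec:positive} we prove that markings are preserved automatically when $n\leq2$ or when both connections are present, and we deduce the model structures. Section \ref{sec:omega} concerns the marked subobject classifier. In Section \ref{sec:negative} we use it to prove the negative results.

\section{Background}\label{sec:background}

\subsection{Marked cubical sets}

For $A\subseteq\{0,1\}$, let $\Box_A$ be the category of posets $[1]^k$ generated by the faces, the degeneracies, and the connections $\gamma_{i,\varepsilon}$ with $\varepsilon\in A$. Here $\gamma_{i,0}$ takes the maximum of two adjacent coordinates and $\gamma_{i,1}$ takes their minimum. We write $\cSet_A$ for presheaves on $\Box_A$. A cube is \emph{degenerate} if it lies in the image of a degeneracy or a connection.

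A \emph{marked cubical set} is a cubical set with a set of marked cubes of positive dimension that contains all degenerate cubes. These form a category $\cSet_A^+$. We write $|X|$ for the underlying cubical set, and $(-)^\flat$ and $(-)^\sharp$ for the minimal and maximal markings. Objects such as $\Box^k$ are minimally marked unless we say otherwise. A map is \emph{entire} if its underlying map is an isomorphism. The \emph{lax Gray tensor product} $X\otimes Y$ is the geometric product, with $x\otimes y$ marked when $x$ or $y$ is marked. The functor $(-)^\flat$ is strong monoidal.

We write cubes as functions of their coordinates. Thus $x(0,t)$ is a face of a square $x$, and a cube that does not depend on one of its variables is degenerate. Faces of $\Box^k$ are words of length $k$ in the letters $0,1,*$. The \emph{facet} $(j,\varepsilon)$ has $\varepsilon$ in position $j$ and stars elsewhere.

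\begin{definition}
A face is \emph{$(i,\varepsilon)$-critical} if it has a star in position $i$ and, reading away from that position in either direction, the first letter other than $1-\varepsilon$, if there is one, is a star. A cube of a marked cubical set is \emph{$(i,\varepsilon)$-comical} if all its $(i,\varepsilon)$-critical faces, including the cube itself, are marked.

A marked cubical set is a \emph{comical set} if it satisfies two conditions.
\begin{itemize}
\item \emph{Box filling.} An open box that lacks the facet $(i,\varepsilon)$, and whose $(i,\varepsilon)$-critical faces are marked, has a marked filler.
\item \emph{Marking extension.} If a cube of dimension at least $2$ is $(i,\varepsilon)$-comical and its facets other than $(i,\varepsilon)$ are marked, then that facet is marked.
\end{itemize}
\end{definition}

Let $L$ be the following marked cubical set, in which the first coordinate is horizontal and tildes indicate markings.
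\[
\begin{tikzcd}
\bullet\ar[r]\ar[d,"\sim"']\ar[dr,phantom,"\sim"] & \bullet\ar[r,"\sim"]\ar[d]\ar[dr,phantom,"\sim"] & \bullet\ar[d,"\sim"]\\
\bullet\ar[r,"\sim"'] & \bullet\ar[r] & \bullet
\end{tikzcd}
\]
The \emph{Rezk maps} are the pushout products
\[
(\bd\Box^p\to\Box^p)\mathbin{\hat\otimes}(L\to|L|^\sharp)\mathbin{\hat\otimes}(\bd\Box^q\to\Box^q).
\]
A comical set is \emph{saturated} if it has the right lifting property against them, and \emph{$n$-trivial} if all its cubes of dimension greater than $n$ are marked. We abbreviate ``saturated $n$-trivial comical set'' to \emph{$n$-comical set}. For $n=\infty$ the triviality condition is empty.

\subsection{Model structures}

\begin{theorem}[{\cite[Thms.~2.7, 2.17, 5.24]{DKM}, \cite[\S2]{Doherty}}]\label{thm:known}
For every $A$, the category $\cSet_A^+$ has a combinatorial model structure whose fibrant objects are the comical sets. For each $0\leq n\leq\infty$ it has one whose fibrant objects are the $n$-comical sets. In each of these the cofibrations are the monomorphisms, the tensor product $\otimes$ makes it a monoidal model category, and triangulation $T:\cSet_A^+\rightleftarrows\sSet^+:U$ is a Quillen equivalence with the corresponding complicial model structure.
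\end{theorem}

All objects are cofibrant, so $T$ preserves and reflects weak equivalences.

Let $Z\mapsto Z^K$ be right adjoint to $K\otimes-$, and let $Z\mapsto Z^{(k)}$ be right adjoint to $-\otimes\Box^k$. By monoidality, both functors preserve comical sets and $n$-comical sets. For comical $Z$, a trivial cofibration $K\to K'$ of the comical model structure induces a trivial fibration $Z^{K'}\to Z^K$. An $m$-cube of $Z^{(k)}$ is an $(m+k)$-cube of $Z$. It is marked when all its faces with stars in the first $m$ positions are marked.

For vertices $a,b$ of $Z$, let $Z(a,b)$ be the fibre of $Z^{\Box^1}\to Z\times Z$ over $(a,b)$. Its $m$-cubes are the $(m+1)$-cubes of $Z$ whose facets $(1,0)$ and $(1,1)$ are constant at $a$ and $b$. For $m\geq1$, such a cube is marked when it is marked in $Z$. If $Z$ is comical then so is $Z(a,b)$. If $Z$ is $n$-comical with $n\geq1$, then $Z(a,b)$ is $(n-1)$-comical.

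A map $|Y|\to|Z|$, which need not preserve markings, induces maps $|Y^{(k)}|\to|Z^{(k)}|$ and maps between the underlying cubical sets of these hom-objects.

\begin{lemma}\label{lem:entire}
An entire map $X\to X'$ is a trivial cofibration in the $n$-comical model structure if and only if every map from $X$ to an $n$-comical set factors through it.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, an entire map is an epimorphism, so the condition gives it the left lifting property against every map with fibrant domain. A cofibration that lifts against all fibrations between fibrant objects is trivial \cite[Lem.~7.14]{JT}.
\end{proof}

For $0\leq d<\infty$, let $\cSet_A^{\leq d}\subseteq\cSet_A^+$ be the full subcategory of objects whose marked cubes of dimension greater than $d$ are degenerate. The inclusion has a right adjoint, which forgets the other markings. We identify $\cSet_A^{\leq0}$ with $\cSet_A$ by means of $(-)^\flat$.

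\begin{definition}\label{def:models}
The category $\cSet_A^{\leq d}$ \emph{models $(\infty,n)$-categories} if it has a model structure, with the monomorphisms as cofibrations, for which the inclusion is a left Quillen equivalence to the $n$-comical model structure on $\cSet_A^+$.
\end{definition}

By Theorem \ref{thm:known}, it is equivalent to ask that the restriction of $T$ be a left Quillen equivalence. This is the formulation used in the introduction.

\begin{lemma}\label{lem:necessary}
Suppose that $\cSet_A^{\leq d}$ models $(\infty,n)$-categories, and let $Y,Z$ be $n$-comical sets. Then every map $|Y|\to|Z|$ that preserves markings in dimensions at most $d$ preserves all markings.
\end{lemma}

\begin{proof}
The counit at $Y$ is entire. It is a weak equivalence because $Y$ is fibrant and all objects are cofibrant. Now apply Lemma \ref{lem:entire}.
\end{proof}

\section{Models without markings}\label{sec:positive}

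The main work of this section is the proof of the following result.

\begin{theorem}\label{thm:preserve}
Suppose that $n\leq2$, or that $A=\{0,1\}$ and $n<\infty$. Let $Y$ be a comical set and $Z$ an $n$-comical set in $\cSet_A^+$. Then every map $|Y|\to|Z|$ preserves markings.
\end{theorem}

\subsection{Composites of cubes}

For a poset $P$, let $NP$ be the marked cubical set whose $k$-cubes are the monotone maps $[1]^k\to P$. Its marked cubes are the constant edges and all cubes of dimension at least $2$. Let $\Delta P$ be the simplicial nerve of $P$, marked in the same way. Then $\Delta P$ is a complicial set and $NP=U\Delta P$, so $NP$ is comical. Let $\Sp_\ell\subseteq N[\ell]$ be the union of the edges $j-1\to j$.

\begin{lemma}\label{lem:spine}
The inclusion $\Sp_\ell\to N[\ell]$ is a trivial cofibration in the comical model structure.
\end{lemma}

\begin{proof}
The simplicial spine inclusion is a composite of pushouts of inner horn inclusions. Mark all simplices of dimension at least $2$. Each inner horn inclusion then becomes a pushout of a complicial horn inclusion, followed in dimensions at least $3$ by a pushout of a complicial marking extension. Hence $T\Sp_\ell\to\Delta[\ell]$ is a weak equivalence. So is the counit $TN[\ell]\to\Delta[\ell]$, by Theorem \ref{thm:known}. The claim follows because $T$ reflects weak equivalences.
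\end{proof}

We name some squares. In $N[1]$, put $\alpha(s,t)=s\wedge t$ and $\beta(s,t)=s\vee t$. For $h<i<j$, let $w_{hij}$ be the square of $N[\ell]$ with
\[
w_{hij}(0,0)=w_{hij}(0,1)=h,\qquad w_{hij}(1,0)=i,\qquad w_{hij}(1,1)=j.
\]

A sequence $u_1,\dots,u_\ell$ of $(k+1)$-cubes of $Z$ is a \emph{chain} if $u_j(1,-)=u_{j+1}(0,-)$ for all $j<\ell$. Equivalently, it is a map $\Sp_\ell\to Z^{(k)}$. A \emph{composition datum} for the chain is an extension $|N[\ell]|\to|Z^{(k)}|$ that sends every $w_{hij}$ to a marked square. The image of the edge $0\to\ell$ is then called a \emph{composite} of the chain. If $Z$ is comical, Lemma \ref{lem:spine} supplies a composition datum that preserves all markings.

\begin{lemma}\label{lem:whisker}
Let $c$ be a composite of a chain $u_1,\dots,u_\ell$ in a comical set.
\begin{enumerate}
\item If every $u_j$ is marked, then $c$ is marked.
\item Suppose that $u_j$ is $(1,1)$-comical for $j<p$ and $(1,0)$-comical for $j>p$. Then $c$ is marked if and only if $u_p$ is.
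\end{enumerate}
\end{lemma}

\begin{proof}
Adding one term of the chain at a time, we reduce to a chain $u,v$ of length two. The image of $w_{012}$ is a $(k+2)$-cube $w(s,t,x)$ with
\[
w(s,0,x)=u(s,x),\qquad w(1,t,x)=v(t,x),\qquad w(s,1,x)=c(s,x).
\]
Its remaining facets are marked, since $w(0,t,x)$ does not depend on $t$ and every face with $s=t=*$ is marked. We consider three kinds of critical faces.

A $(2,1)$-critical face has $t=*$ and $s\in\{*,0\}$, so $w$ is $(2,1)$-comical. Marking extension gives (1).

A $(1,1)$-critical face either has $s=t=*$, or has $t=0$ and is a $(1,1)$-critical face of $u$. So if $u$ is $(1,1)$-comical, then so is $w$. In that case, if $c$ is marked then $v$ is marked.

A $(2,0)$-critical face either has $s=t=*$, or has $s=1$ and is a $(1,0)$-critical face of $v$. So if $v$ is $(1,0)$-comical, then $w$ is $(2,0)$-comical. In that case, if $c$ is marked then $u$ is marked.

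Together with (1), these observations give (2).
\end{proof}

\subsection{Connections in $2$-comical sets}

The next result is what allows us to do without connections when $n=2$.

\begin{proposition}\label{prop:two}
If $Z$ is a $2$-comical set, then every map $G\colon|N[1]|\to|Z|$ sends $\alpha$ and $\beta$ to marked squares.
\end{proposition}

\begin{proof}
Call the path through $(1,0)$ in a square $s(x,y)$ its \emph{upper path}, and the path through $(0,1)$ its \emph{lower path}. Form $B$ from two squares $s_1,s_2$ by gluing the lower path of $s_1$ to the upper path of $s_2$. Then $B$ contains three paths of length two, all with the same endpoints. Consider the $3$-cubes
\[
\mu_1(x,y,z)=(x\vee z)\wedge y,\qquad \mu_2(x,y,z)=(x\wedge z)\vee y
\]
of $N[1]$, regarded as families of squares with parameter $z$. Along the lower path of $\mu_1$ and along the upper path of $\mu_2$ we find the same chain, namely $\alpha,\beta$. So $\mu_1$ and $\mu_2$ together define a map $B\otimes\Box^1\to N[1]$. Composing with $G$ gives an edge of $Z^B$.

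We now enlarge $B$ by trivial cofibrations. First attach a copy of $N[2]$ along each of the three paths. For $i=1,2$, the resulting object contains the chain
\begin{equation}\label{eq:chain}
s_i(0,t\wedge y),\qquad s_i(t,y),\qquad s_i(1,t\vee y),
\end{equation}
whose outer terms are taken in the copies of $N[2]$ on the lower and upper paths of $s_i$. This chain is a map out of $\Sp_3\otimes\Box^1$. At $y=0$ it extends over $N[3]$ by the map $(0,0,1,2)$ to the upper copy of $N[2]$. At $y=1$ it extends by the map $(0,1,2,2)$ to the lower copy. Attach $N[3]\otimes\Box^1$ along
\[
\Sp_3\otimes\Box^1\cup N[3]\otimes\bd\Box^1
\]
for $i=1,2$, and call the result $V$. By Lemma \ref{lem:spine} and monoidality, $B\to V$ is a trivial cofibration. The edge $0\to3$ of $N[3]$ gives squares $e_1(t,y)$ and $e_2(t,y)$ in $V$. Their facets $t=0$ and $t=1$ are constant, and $e_1(t,1)=e_2(t,0)$.

Lift our edge along the trivial fibration $Z^V\to Z^B$, and restrict it to $e_1$ and $e_2$. Since $\mu_i(0,0,z)=0$ and $\mu_i(1,1,z)=1$, we obtain two adjacent squares in $Z(G0,G1)$, with coordinates $(y,z)$. They are marked because $Z(G0,G1)$ is $1$-trivial.

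The left edge of this diagram is a composite of $G\mu_1(x,0,z)$ and $G\mu_1(1,y,z)$. The right edge is a composite of $G\mu_2(0,y,z)$ and $G\mu_2(x,1,z)$. These four squares are degenerate, so both edges are marked.

Each horizontal edge is a composite of the image of \eqref{eq:chain} under a marking-preserving map $V\to Z$. The first term of that chain is $(1,1)$-comical and the last is $(1,0)$-comical. By Lemma \ref{lem:whisker}, the edge is marked exactly when the middle term is. The middle terms are $G\alpha$ and $G(y)$ in the row $z=0$, and $G(y)$ and $G\beta$ in the row $z=1$. Here $y$ denotes the degenerate square $(x,y)\mapsto y$.

We have therefore constructed a map $L\to Z(G0,G1)$. By saturation all its edges are marked, and so $G\alpha$ and $G\beta$ are marked.
\end{proof}

\subsection{Preservation of markings}

\begin{proof}[Proof of Theorem \ref{thm:preserve}]
We fix $A$ and use induction on $n$. The case $n=0$ is trivial, so let $n\geq1$ and assume the theorem for $n-1$. Steps 1 and 2 concern all $n$-comical sets, so they also apply to each $Z^{(k)}$.

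\smallskip
\emph{Step 1. Every map $|N[1]|\to|Z|$ sends $\alpha$ and $\beta$ to marked squares.} If $A=\{0,1\}$, these squares are degenerate. If $n\leq2$, this is Proposition \ref{prop:two}.

\smallskip
\emph{Step 2. Every map $G\colon|N[2]|\to|Z|$ sends $w_{012}$ to a marked square.} Let $P$ be the poset of pairs $pq$ with $0\leq p\leq q\leq2$. We regard $pq$ as the path $(0,p,q,2)$ in $[2]$. A $k$-cube of $NP$ is then a chain of three $(k+1)$-cubes of $N[2]$, running from the constant cube at $0$ to the constant cube at $2$. Thus $G$ induces a map $|NP|\to|Z^{\Sp_3}|$. Compose it with a section of the trivial fibration $Z^{N[3]}\to Z^{\Sp_3}$, and restrict to the edge $0\to3$. This gives a map
\[
G'\colon|NP|\to|Z(G0,G2)|,
\]
which sends each chain to a composite of its image under $G$. By the induction hypothesis, $G'$ preserves markings. In particular, it sends both of the following squares to marked squares.
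\[
\begin{tikzcd}
00\ar[r]\ar[d,equal] & 01\ar[r]\ar[d] & 11\ar[d]\\
00\ar[r] & 02\ar[r] & 12
\end{tikzcd}
\]
Each of the edges $00\to02$, $01\to11$ and $11\to12$ is a chain consisting of one degenerate square and the squares $\alpha,\beta$ on an edge of $[2]$. By Step 1 and Lemma \ref{lem:whisker}(1), their images under $G'$ are marked. So the diagram defines a map $L\to Z(G0,G2)$, and by saturation $G'(01\to02)$ is marked.

The chain $01\to02$ consists of a constant square, then $w_{012}$, then $\beta$ on the edge $1\to2$. The image of the first is $(1,1)$-comical. The image of the last is $(1,0)$-comical by Step 1. Lemma \ref{lem:whisker}(2) shows that $Gw_{012}$ is marked.

\smallskip
\emph{Step 3. Every map $F\colon|Y|\to|Z|$ preserves marked cubes of dimension at least $2$.} Let $x$ be a marked $(k+1)$-cube with $k\geq1$, and put $g=x(0,-)$. For $1\leq j\leq k$, regard $g(0,\dots,0,x_j,\dots,x_k)$ as an edge of $Y^{(k-j)}$ in the direction $x_j$. By Lemma \ref{lem:spine} it extends to a map $\rho_j\colon N[1]\to Y^{(k-j)}$. Define
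\[
u_j(t,x_1,\dots,x_k)=(\rho_j\alpha)(t,x_j,x_{j+1},\dots,x_k).
\]
Then $u_k,\dots,u_1$ is a chain from a constant cube to $g$.

Consider a $(1,1)$-critical face of $u_j$. Its word consists of a star followed by $r$ zeros, after which comes either a star or the end of the word. If $r<j-1$, the face does not depend on $x_{r+1}$. If $r\geq j$, it does not depend on $t$. If $r=j-1$, it is a face of $\rho_j\alpha$ with stars in the first two positions, and it is marked because $\rho_j\alpha$ is marked in $Y^{(k-j)}$. So $u_j$ is $(1,1)$-comical. Step 1 shows that $F\rho_j\alpha$ is marked in $Z^{(k-j)}$, and the same argument shows that $Fu_j$ is $(1,1)$-comical.

Exchanging the roles of $0$ and $1$, and of $\alpha$ and $\beta$, we obtain a chain $v_1,\dots,v_k$ from $x(1,-)$ to a constant cube, such that all $v_j$ and $Fv_j$ are $(1,0)$-comical. Choose a composition datum for
\[
u_k,\dots,u_1,x,v_1,\dots,v_k,
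\]
with composite $c$. By Lemma \ref{lem:whisker}(2), $c$ is marked. It is a $k$-cube of a comical set $Y(a,b)$, so the induction hypothesis, applied to $|Y(a,b)|\to|Z(Fa,Fb)|$, shows that $Fc$ is marked. By Step 2 for $Z^{(k)}$, the image of the composition datum under $F$ is again a composition datum. A second application of Lemma \ref{lem:whisker}(2) shows that $Fx$ is marked.

\smallskip
\emph{Step 4. The map $F$ preserves marked edges.} Let $x$ be a marked edge. By filling a $(2,0)$-box and a $(2,1)$-box, we obtain a map $L\to Y$ that sends the middle vertical edge to $x$ and the four marked edges of $L$ to degenerate edges. By Step 3, its composite with $F$ is a map $L\to Z$. Saturation shows that $Fx$ is marked.
\end{proof}

\subsection{The model structures}

\begin{theorem}\label{thm:model}
Suppose that $n\leq2$, or that $A=\{0,1\}$ and $n<\infty$. Then $\cSet_A$ models $(\infty,n)$-categories. The model structure is combinatorial and monoidal for the geometric product. The functor $|-|$ is an isomorphism from the category of $n$-comical sets onto the full subcategory of fibrant objects.
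\end{theorem}

\begin{proof}
By Theorem \ref{thm:preserve} and Lemma \ref{lem:entire}, the counit $|Y|^\flat\to Y$ is a trivial cofibration in the $n$-comical model structure for every comical set $Y$.

Call a map of cubical sets a weak equivalence if its minimal marking is one. These maps satisfy two-out-of-three and are closed under retracts. They form an accessible, accessibly embedded subcategory of the arrow category, being the inverse image of such a subcategory under an accessible functor; see \cite[\S A.2.6]{Lurie}. The monomorphisms among them are closed under pushout and transfinite composition. By Smith's theorem \cite[Thm.~1.7]{Beke}, the model structure exists once we know that every map $p\colon X\to X'$ with the right lifting property against monomorphisms is a weak equivalence.

Let $J$ be the cubical set whose $k$-cubes are all functions $\{0,1\}^k\to\{0,1\}$. The map $J^\sharp\to\Box^0$ lifts against all monomorphisms. Hence $J^\sharp$ is a contractible comical set, and $J^\flat\to\Box^0$ is a weak equivalence by the first paragraph. By monoidality, $X^\flat\otimes J^\flat$ is a cylinder on $X^\flat$. The lifting property of $p$ gives a section $s$ and a homotopy $X\otimes J\to X$ from $sp$ to $\id_X$. So $p^\flat$ is a homotopy equivalence, as required.

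The functor $(-)^\flat$ is left Quillen and reflects weak equivalences, and the counit is a weak equivalence at fibrant objects. It is therefore a Quillen equivalence \cite[Cor.~1.3.16]{Hovey}. It is also strong monoidal, so the pushout-product axiom is inherited from $\cSet_A^+$.

The right adjoint $|-|$ sends $n$-comical sets to fibrant objects. By Theorem \ref{thm:preserve} it is fully faithful on them. It is also injective on them, as we see by applying that theorem to identity maps.

Finally, let $X$ be fibrant, and choose a trivial cofibration $X^\flat\to Z$ with $Z$ an $n$-comical set. Then $X\to|Z|$ is a trivial cofibration, so it has a retraction. The resulting idempotent of $|Z|$ preserves markings. Its splitting is a retract of $Z$, hence an $n$-comical set, and has underlying cubical set $X$.
\end{proof}

For $n=1$ this is the cubical Joyal model structure, by the comparison in \cite[App.~A]{Doherty}.

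\section{A marking on the subobject classifier}\label{sec:omega}

In this section $A$ is arbitrary. For $k\geq1$, the two \emph{hemispheres} of $\Box^k$ are the union of the facets $(j,\varepsilon)$ with $j+\varepsilon$ even, and the union of those with $j+\varepsilon$ odd. They represent the source and the target of the cube. Each hemisphere omits exactly one vertex, its \emph{apex}. The coordinates of the apex alternate between $0$ and $1$, and a face lies in the hemisphere if and only if it does not contain the apex.

Suppose that $k\geq2$, and write $a_j,b_j$ for the two facets in direction $j$, with all the $a_j$ in the same hemisphere. Deleting the $j$th coordinate shifts the later indices by one. So the hemispheres of $a_j$, and likewise those of $b_j$, are its intersections with
\begin{equation}\label{eq:hemi}
\bigcup_{l<j}a_l\cup\bigcup_{l>j}b_l\qquad\text{and}\qquad\bigcup_{l<j}b_l\cup\bigcup_{l>j}a_l.
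\end{equation}

\begin{definition}
A subcomplex $K$ of a marked cubical set $X$ is \emph{closed} if it contains every marked cube of $X$ that has a hemisphere in $K$.

Let $\Omega$ be the subobject classifier of $\cSet_A$, whose $k$-cubes are the subcomplexes $S\subseteq\Box^k$. For $k\geq1$, we mark $S$ if $S=\Box^k$ or $S$ contains neither hemisphere. Let $\Omega_n\subseteq\Omega$ consist of the cubes all of whose faces of dimension greater than $n$ are marked, with the induced marking.
\end{definition}

A degeneracy or connection $[1]^k\to[1]^{k-1}$ has a section in each hemisphere. It follows that the closure condition is automatic for degenerate cubes, and that degenerate cubes of $\Omega$ are marked. By construction, maps $X\to\Omega$ in $\cSet_A^+$ correspond to closed subcomplexes of $X$.

\begin{theorem}\label{thm:omega}
The marked cubical set $\Omega$ is a saturated comical set, and $\Omega_n$ is an $n$-comical set.
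\end{theorem}

We must show that closed subcomplexes extend along box inclusions, marking extensions and Rezk maps. Exchanging $0$ and $1$ in all coordinates respects hemispheres and critical faces, so in the first two cases we may take $\varepsilon=0$. Fix $i$, and choose the notation above so that $a_i=(i,0)$. Then $a_j$ is the facet $(j,\,j-i\bmod 2)$, and it is $(i,0)$-critical for every $j\neq i$.

\begin{lemma}\label{lem:box}
The object $\Omega$ satisfies box filling.
\end{lemma}

\begin{proof}
Let $K$ be a closed subcomplex of the open box that lacks $a_i$, with its critical faces marked. If some $b_j$ is not in $K$, then $K$ contains neither hemisphere of the cube. So $K$ is still closed in the filled box.

Suppose instead that all $b_j$ lie in $K$. The first hemisphere in \eqref{eq:hemi} shows, by increasing induction, that $a_j\subseteq K$ for $j<i$. The second shows, by decreasing induction, that $a_j\subseteq K$ for $j>i$. So $K$ is the whole box, and we extend it by the whole cube.
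\end{proof}

\begin{lemma}\label{lem:extension}
The object $\Omega$ satisfies marking extension.
\end{lemma}

\begin{proof}
Mark the $(i,0)$-critical faces of $\Box^k$ and all facets other than $a_i$. Let $K$ be a closed subcomplex that contains a hemisphere of $a_i$. We will show that $K=\Box^k$. Reversing the order of the coordinates if necessary, we may assume that $K$ contains $a_i\cap a_j$ for $j<i$ and $a_i\cap b_j$ for $j>i$. Put
\[
D=\bigcup_{j<i}(a_i\cap a_j)\cup\bigcup_{j>i+1}(a_i\cap b_j)\subseteq K.
\]
For a face $w$ of $D$, let $\widetilde w$ be obtained by putting a star in position $i$. We claim that $\widetilde w\subseteq K$.

We first note a closure property of $D$. Suppose that, on one side of position $i$, the first letter of $w$ other than $1$ is a $0$, in position $p$. Then replacing this $0$ by a star gives another face of $D$. This is clear unless the letter in position $p$ is the reason that $w$ lies in $D$. In that case there are two possibilities.
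\begin{itemize}
\item If $p<i$, then $a_p=(p,0)$, so $p\leq i-2$. Hence $w$ has a $1$ in position $i-1$, and the new face lies in $a_{i-1}$.
\item If $p>i+1$, then $b_p=(p,0)$, so $p\geq i+3$. Hence $w$ has a $1$ in position $i+2$, and the new face lies in $b_{i+2}$.
\end{itemize}

Let $\lambda(w)$ be the total length of the two runs of $1$s adjacent to position $i$. We prove the claim by decreasing induction on $\lambda$. By the closure property, every $\widetilde w$ is a face of a critical $\widetilde{w}'$, where $w'$ lies in $D$ and $\lambda(w')=\lambda(w)$. So we may assume that $\widetilde w$ is critical, and use a further induction on its dimension.

Consider the hemisphere of $\widetilde w$ that contains $w$. Its other facets are of two kinds. Those of the first kind replace the star nearest to position $i$, on one side, by $1$; this increases $\lambda$. Those of the second kind fix some other star; they are critical, with the same $\lambda$ and smaller dimension. So the hemisphere lies in $K$. As $\widetilde w$ is marked, the claim follows.

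The claim says that $a_j\subseteq K$ for $j<i$ and that $b_j\subseteq K$ for $j>i+1$. We now apply the first hemisphere in \eqref{eq:hemi} to the marked facets $b_j$. If $i<k$, then $a_i\cap b_{i+1}\subseteq K$, so $b_{i+1}\subseteq K$. We then obtain $b_i,b_{i-1},\dots,b_1\subseteq K$ in turn. Thus $K$ contains a hemisphere of the marked cube $\Box^k$, and $K=\Box^k$.
\end{proof}

For a face $\gamma=(\gamma_1,\gamma_2)$ of $\Box^p\otimes\Box^q$ and a cube $m$ of a marked cubical set $M$, write $\gamma[m]$ for the cube $\gamma_1\otimes m\otimes\gamma_2$ of $\Box^p\otimes M\otimes\Box^q$.

\begin{lemma}\label{lem:product}
Let $M$ be $L$ or $(\Box^r)^\sharp$, and let $K\subseteq\Box^p\otimes M\otimes\Box^q$ be closed. If $K$ contains $\gamma[v]$ for some vertex $v$ of $M$, then it contains $\gamma[m]$ for every cube $m$ of $M$.
\end{lemma}

\begin{proof}
The only non-empty closed subcomplex of $M$ is $M$ itself. For $(\Box^r)^\sharp$ this follows by connectedness and induction on dimension. In $L$, the marked edges form two paths which together contain all the vertices, and each path is a hemisphere of one of the squares. A closed subcomplex that meets one path contains it. It then contains the corresponding square, and so it meets the other path and contains everything.

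Now use induction on the dimension of $\gamma$. We may assume that $K$ contains $\gamma'[m]$ for all proper faces $\gamma'$ of $\gamma$ and all $m$. If $H$ is a hemisphere of $m$, then $\gamma[m]$ has a hemisphere contained in $\gamma[H]\cup(\bd\gamma)[m]$. So $\{m:\gamma[m]\in K\}$ is a closed subcomplex of $M$. It contains $v$, and therefore equals $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omega}]
By Lemmas \ref{lem:box} and \ref{lem:extension}, $\Omega$ is comical. A Rezk map marks three additional cubes $\gamma[e]$, where $\gamma$ is the top face and $e$ is an edge of $L$. If a closed subcomplex of the domain contains a hemisphere of $\gamma[e]$, then it contains $\gamma[v]$ for an endpoint $v$ of $e$. By Lemma \ref{lem:product} it contains $\gamma[e]$. So $\Omega$ is saturated.

The object $\Omega_n$ is $n$-trivial, and it inherits marking extension and saturation from $\Omega$. Given an open box in $\Omega_n$ with marked critical faces, fill it in $\Omega$. If the new facet has dimension greater than $n$, then all the other facets are marked, and so the new facet is marked by marking extension. Hence the filler lies in $\Omega_n$.
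\end{proof}

\section{Markings that cannot be removed}\label{sec:negative}

This section completes the proof of the main theorem by establishing the following.

\begin{theorem}\label{thm:nogo}
The category $\cSet_A^{\leq d}$ does not model $(\infty,n)$-categories in either of these cases:
\begin{enumerate}
\item $A=\varnothing$, $3\leq n<\infty$ and $d\leq n-2$;
\item $n=\infty$, with $A$ and $d$ arbitrary.
\end{enumerate}
\end{theorem}

The proof of (1) is easiest to see when $n=3$.

\begin{example}
Let $A=\varnothing$, and let $K\subseteq N[1]$ consist of the constant functions and the coordinate projections. It is classified by a map $|N[1]|\to|\Omega|$, which sends $\alpha$ to the unmarked square $\bd\Box^2$. The map does not land in $\Omega_2$, because the cube $(x\wedge z)\vee y$ has a hemisphere in $K$ without lying in $K$.

In four or more variables this cannot happen. A function with a hemisphere in $K$ agrees with a constant or a projection away from the apex. The apex has at least two coordinates equal to $0$ and two equal to $1$. So it lies between two other vertices at which the function takes equal values, and monotonicity determines the value at the apex. Hence the map lands in $\Omega_3$.
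\end{example}

For the general case we replace $[1]$ by the $d$-dimensional globe. Until the proof of Theorem \ref{thm:nogo}, we take $A=\varnothing$ and $d\geq1$.

\subsection{The nerve of a globe}

Let $C(\Box^k)$ be the chain complex freely generated by the faces of $\Box^k$. The boundary of a face is the sum of its facets $(j,\varepsilon)$ with signs $(-1)^{j+\varepsilon}$, where $j$ is counted among the stars of that face. A cubical operator sends a face to its image if that has the same dimension, and to zero otherwise.

Let $E$ be the chain complex with basis $e_m^0,e_m^1$ in each degree $0\leq m<d$, and $e_d$ in degree $d$. Each basis element of degree $m\geq1$ has boundary $e_{m-1}^1-e_{m-1}^0$.

Define a marked cubical set $Y_d$ as follows. Its $k$-cubes are the chain maps $y\colon C(\Box^k)\to E$ that send vertices to basis elements and all faces to non-negative combinations of basis elements. A cube is marked when it sends the top face to zero. For example, $Y_1=N[1]$.

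\begin{lemma}\label{lem:Y}
The object $Y_d$ is a $d$-comical set.
\end{lemma}

\begin{proof}
It is $d$-trivial because $E$ vanishes above degree $d$. We use the notation $a_j,b_j$ of Section \ref{sec:omega}, with $a_i$ the missing facet of a box whose critical faces are marked. The facets $a_j$ with $j\neq i$ are critical, so they are sent to zero. We fill the box by sending the top face to zero and putting
\[
y(a_i)=\sum_j y(b_j).
\]
This is non-negative, and it defines a chain map because $\bd\bd=0$ in $C(\Box^k)$. The same formula holds in every $(i,\varepsilon)$-comical cube, which gives marking extension.

For a Rezk map, let $\gamma$ be the top face, and let $f,g,h$ be the unmarked edges of $L$, from left to right. The two marked squares of $L$ give the equations
\[
y(\gamma[f])+y(\gamma[g])=0=y(\gamma[g])+y(\gamma[h]).
\]
By non-negativity, all three terms vanish.
\end{proof}

For $0\leq m\leq k$ and $\tau\in\{0,1\}$, define $s_m^\tau\in C_m(\Box^k)$ as follows. It is the sum of the $m$-faces in which every letter other than a star is congruent modulo $2$ to $\tau$ plus the number of stars preceding it. It contains exactly one face for each $m$-element set of star positions. These chains are the iterated sources and targets of the cube \cite[Ex.~3.10]{Steiner04}, and they satisfy
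\[
\bd s_m^\tau=s_{m-1}^1-s_{m-1}^0\qquad(m\geq1).
\]
This can also be checked by induction on $k$, using $s_m^\tau=[\tau]\otimes s_m^\tau+[*]\otimes s_{m-1}^{1-\tau}$.

For a $k$-cube $y$ of $Y_d$ and a $d$-face $w$, let $c_y(w)$ be the coefficient of $e_d$ in $y(w)$. Then $c_y$ is a non-negative cocycle.

\begin{lemma}\label{lem:weight}
If $k\geq d$, then $c_y(s_d^0)\leq1$.
\end{lemma}

\begin{proof}
Let $\nu_m^\tau$ be the sum of the coefficients of $y(s_m^\tau)$. Then $\nu_0^\tau=1$. For $1\leq m\leq d$ we have
\[
\nu_m^\tau\,(e_{m-1}^1-e_{m-1}^0)=y(s_{m-1}^1)-y(s_{m-1}^0).
\]
Comparing coefficients of $e_{m-1}^1$ gives $\nu_m^\tau\leq\nu_{m-1}^1$, and the claim follows by induction.
\end{proof}

For a $d$-element set $S\subseteq\{1,\dots,k\}$, let $\delta_S$ be the cocycle that equals $1$ on the faces with stars at $S$ and $0$ on all other $d$-faces. Let $K_d\subseteq Y_d$ consist of the cubes $y$ for which $c_y$ is either zero or some $\delta_S$. This condition is stable under faces and degeneracies, so $K_d$ is a subcomplex. By Lemma \ref{lem:weight}, it contains all cubes of dimension at most $d$.

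\begin{lemma}\label{lem:outside}
Some $(d+1)$-cube of $Y_d$ does not lie in $K_d$.
\end{lemma}

\begin{proof}
Define $y\colon C(\Box^d)\to E$ by sending the top face to $e_d$. Any other face has the form $*^m\tau w$ with $\tau\in\{0,1\}$. Send it to $e_m^{\tau+m\bmod2}$ if $w$ contains no star, and to zero otherwise. This is a chain map. Indeed, if $w$ contains no star, only the two facets at the last star contribute to the boundary, and they give $e_{m-1}^1-e_{m-1}^0$; the same holds for the top face. If $w$ contains a star, the contributions vanish or cancel.

Precompose $y$ with the chain map induced by $\gamma_{1,1}\colon[1]^{d+1}\to[1]^d$. The result is a cube of $Y_d$ whose cocycle equals $1$ on the two non-parallel facets $(1,1)$ and $(2,1)$. So it is not in $K_d$.
\end{proof}

\subsection{Rigidity of hemispheres}

The bound in Theorem \ref{thm:nogo} comes from the hypothesis $r\geq3$ in the following elementary lemma.

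\begin{lemma}\label{lem:cycle}
Let $r\geq3$, and let $z=\sum_R z_R[R]$ be an integral simplicial cycle on the simplex with vertices $1,\dots,k$. Here $R$ ranges over the $r$-element subsets, oriented in increasing order. If $z_R\geq0$ for all $R$ except possibly one, then $z=0$.
\end{lemma}

\begin{proof}
Let $R_0$ be a subset such that $z_R\geq0$ for $R\neq R_0$. By the \emph{interior} of a subset we mean what remains after removing its least and greatest elements.

Suppose that $R$ and $R_0$ have different interiors. Then their $i$th elements differ for some $1<i<r$. Choose a monotone map $\pi\colon\{1,\dots,k\}\to\{1,\dots,r\}$ that is bijective on $R$, and for which $\pi^{-1}(i)$ consists only of the $i$th element of $R$. Then $\pi$ is not bijective on $R_0$. The chain $\pi_*z$ is a top-dimensional cycle on a simplex, so it is zero. Its single coefficient is the sum of the $z_{R'}$ over the sets $R'$ on which $\pi$ is bijective. All these terms are non-negative, so $z_R=0$.

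Hence all sets in the support of $z$ have the same interior $I$, which is non-empty. Fix $m\in I$. For $R$ in the support, the coefficient of $[R\setminus\{m\}]$ in $\bd z$ is $\pm z_R$, since every set in the support contains $m$. Thus $z=0$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $k\geq d+3$. If a $k$-cube $y$ of $Y_d$ has a hemisphere in $K_d$, then $y$ lies in $K_d$.
\end{proposition}

\begin{proof}
Let $v$ be the apex of the hemisphere and $\bar v$ the opposite vertex. For a $d$-element set $S$, let $m_S$ be the value of $c_y$ on the face through $\bar v$ with stars at $S$. A parallel face that avoids $v$ lies in a facet of the hemisphere, and that facet also contains the face through $\bar v$. On this facet, $c_y$ is constant on parallel faces. So $c_y$ agrees with
\[
c_0=\sum_S m_S\delta_S
\]
on all $d$-faces that avoid $v$.

The faces occurring in $s_d^0$ avoid $v$. Indeed, such a face has two non-star positions $p<p'$ with only stars between them. Its letters in these positions differ by $p'-p-1$ modulo $2$, whereas those of $v$ differ by $p'-p$. Lemma \ref{lem:weight} therefore gives $\sum_S m_S\leq1$. So $c_0$ is zero or a single $\delta_S$, and it remains to show that $c_y=c_0$.

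The cocycle $c_y-c_0$ is supported on the $d$-faces through $v$. Index such a face by its set $R$ of non-star positions, which has $r=k-d\geq3$ elements. Let $z_R$ be the value of $c_y-c_0$ on it. Then $z_R\geq0$ with at most one exception.

Consider the $(d+1)$-face through $v$ whose set of non-star positions is $R'$. For $u\notin R'$, let $\kappa(u)$ be the number of elements of $R'$ less than $u$. Position $u$ holds the $(u-\kappa(u))$th star of this face, so its facet through $v$ in that direction has sign $(-1)^{u-\kappa(u)+v_u}$. Since $v$ alternates, the parity of $u+v_u$ does not depend on $u$. The cocycle condition therefore reads
\[
\sum_{u\notin R'}(-1)^{\kappa(u)}z_{R'\cup\{u\}}=0.
\]
This says that $\sum_R z_R[R]$ is a simplicial cycle. By Lemma \ref{lem:cycle}, it is zero.
\end{proof}

\subsection{The counterexamples}

\begin{proposition}\label{prop:counter}
Let $A=\varnothing$ and $d\geq1$. There is a map $|Y_d|\to|\Omega_{d+2}|$ that preserves markings in dimensions at most $d$, but not in dimension $d+1$.
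\end{proposition}

\begin{proof}
Let $F\colon|Y_d|\to|\Omega|$ classify $K_d$. By Proposition \ref{prop:rigid}, it sends every cube of dimension at least $d+3$ to a marked cube, so it lands in $\Omega_{d+2}$. A cube of dimension $k\leq d$ lies in $K_d$ and is sent to the full subcomplex $\Box^k$, which is marked when $k\geq1$. The cube of Lemma \ref{lem:outside} is marked because $Y_d$ is $d$-trivial. Its image is the subcomplex $\bd\Box^{d+1}$, which is not marked.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
For (1), both $Y_{n-2}$ and $\Omega_n$ are $n$-comical, by Lemma \ref{lem:Y} and Theorem \ref{thm:omega}. The map between them given by Proposition \ref{prop:counter} violates the conclusion of Lemma \ref{lem:necessary} for every $d\leq n-2$.

For (2), let $J^\sharp$ be as in the proof of Theorem \ref{thm:model}. It is a saturated comical set. The map $J\to|\Omega|$ that classifies the $d$-skeleton preserves markings in dimensions at most $d$. The parity function of $d+1$ variables is a non-degenerate cube of $J$, so it is sent to the unmarked cube $\bd\Box^{d+1}$. We conclude by Lemma \ref{lem:necessary} again.
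\end{proof}

Finally, we state the obstruction without reference to a model structure on unmarked cubical sets. Write $\mathrm{Cat}_{(\infty,n)}$ for the $\infty$-category presented by the $n$-comical model structure.

\begin{corollary}\label{cor:dense}
For $3\leq n\leq\infty$, the functor $\Box_\varnothing\to\mathrm{Cat}_{(\infty,n)}$ sending $[1]^k$ to $\Box^k$ is not dense. That is, the nerve $Z\mapsto\mathrm{Map}(\Box^\bullet,Z)$, with values in cubical spaces, is not fully faithful.
\end{corollary}

\begin{proof}
Give $\cSet_\varnothing$ its model structure for spaces, whose trivial cofibrations are generated by the open box inclusions \cite[Thm.~8.4.38]{Cisinski}. The functor $(-)^\sharp$ is left Quillen for this structure, by box filling and marking extension. Hence, for an $n$-comical set $Z$, the space $\mathrm{Map}(\Box^k,Z)$ is presented by the cubical set whose $r$-cubes are the maps $\Box^k\otimes(\Box^r)^\sharp\to Z$.

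For $Z=\Omega_3$, each such map factors through the projection to $\Box^k$, by Lemma \ref{lem:product}. The same holds for $Z=Y_1$. Indeed, the corresponding chain map vanishes on $w\otimes m$ whenever $m$ has positive dimension, so its value on $w\otimes v$ does not depend on the vertex $v$. The nerves of $Y_1$ and $\Omega_3$ are therefore the discrete cubical spaces $|Y_1|$ and $|\Omega_3|$.

Every morphism from $Y_1$ to $\Omega_3$ in $\mathrm{Cat}_{(\infty,n)}$ is represented by a marking-preserving map, and it acts on nerves as that map does. So the map of nerves given by Proposition \ref{prop:counter} is not induced by any such morphism.
\end{proof}

\end{document}
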